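\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\trw}{\mathrm{TRW}}
\newcommand{\trwp}{\mathrm{TRW}'}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\brhos}{\brho^\star}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Tree-Reweighted Approximation Guarantee\\ for the Log-Partition Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

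\begin{abstract}
Cosson and Shah showed that a variant of the tree-reweighted (TRW) method estimates the log-partition function of a pairwise model with non-negative potentials up to a factor $1/\sqrt{\kappa(G)}$, where $1/\kappa(G)$ is the fractional arboricity of the underlying graph. The difficult step is to find a random spanning tree that contains each edge with probability at least $\kappa(G)$. We prove their theorem from first principles, settling this step by an induction of a few lines: some edge is covered often enough by averaging, the other edges are covered by induction, and the two distributions are mixed. The proof needs no duality, greedy algorithm, edge exchange or description of the spanning tree polytope. We also show that, when the alphabet is unrestricted, the ratios $1/\sqrt{\kappa(G)}$ for the variant and $1/\kappa(G)$ for TRW itself are exact on every graph.
\end{abstract}

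\noindent{\bf Keywords:} log-partition function, tree-reweighted method, random spanning tree, fractional arboricity

\section{Introduction}

\noindent{\bf The Setup.}
Let $G=(V,E)$ be a loopless graph with $N$ vertices and at least one edge, and let $\Xcal$ be a finite alphabet. Each edge $e=(u,v)$ carries a potential $\phi_e:\Xcal^2\to\Rp$ and a weight $\theta_e\in\Rp$. Writing $x_e=(x_u,x_v)$, the log-partition function of this pairwise graphical model is
\begin{equation}\label{eq:phi}
\Phi(\btheta)=\log\sum_{\bx\in\Xcal^N}\exp\Big(\sum_{e\in E}\theta_e\phi_e(x_e)\Big)\;\ge\;0 .
\end{equation}
A method $\alg$ that returns an estimate $\hPhi^{\alg}(\btheta)$ is judged by its worst multiplicative error on $G$,
\[
\alpha(G,\alg)=\sup\,\max\Big(\frac{\Phi(\btheta)}{\hPhi^{\alg}(\btheta)},\frac{\hPhi^{\alg}(\btheta)}{\Phi(\btheta)}\Big).
\]
The supremum runs over all alphabets, potentials and weights with $\Phi(\btheta)>0$, a condition that is automatic when $|\Xcal|\ge2$. For $S\subseteq V$, let $E(S)$ be the set of edges with both ends in $S$. The graph parameter that governs the error is
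\begin{equation}\label{eq:kappa}
\kappa(G)=\min_{S\subseteq V:\,E(S)\neq\emptyset}\frac{|S|-1}{|E(S)|}\;\in\;(0,1].
\end{equation}

\medskip
\noindent{\bf Prior Work.}
\citet{wjw} introduced the tree-reweighted (TRW) upper bound on $\Phi$. \citet{cs} paired it with a lower bound to form an estimator $\trwp$, and proved that $\alpha(G,\trwp)\le1/\sqrt{\kappa(G)}$. Their proof has a short analytic part, which reduces the theorem to a \emph{covering statement}: some random spanning tree contains every edge with probability at least $\kappa(G)$. Most of the effort goes into this statement. They pass to the dual linear program, flatten an optimal dual solution by repeated weight transfers guided by Kruskal's algorithm, and convert a minimum over edge sets into a minimum over vertex sets.

The covering statement is classical. It is the fractional form of the forest covering theorem of \citet{nw}, cf.\ \citet[Chapter 5]{su}, and a special case of the matroid polytope theorem of \citet{edmonds}. Quoting either result only moves the work elsewhere. Direct proofs of the Nash-Williams theorem appear in \citet{chen} and \citet{rs}. For the fractional statement, the shortest earlier arguments we know are of two kinds.

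The first is by duality, cf.\ \citet{edmonds} and \citet[Chapter 40]{schrijver}. The minimax theorem reduces the task to finding, for arbitrary non-negative edge weights, a tree that carries a fraction $\kappa(G)$ of the total weight. One sorts the edges, checks that the greedy tree meets each initial segment in a maximal forest, counts the edges of these forests, and sums by parts.

The second is by exchange, cf.\ \citet{fujishige}, \citet{albin} and \citet{truong}. One minimizes an auxiliary strictly convex function of the edge probabilities and isolates the subgraph of least likely edges. Exchanging tree edges and perturbing the distribution shows that every tree in the support meets this subgraph in a maximal forest. One then counts the edges of these forests.

\medskip
\noindent{\bf Summary of Contributions.}
We give a self-contained proof of the following result, with $\trwp$ as recalled in Section~\ref{sec:alg}.

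\begin{theorem}[{\citealp[Theorem 1]{cs}}]\label{thm:main}
Every graph $G$ satisfies $\alpha(G,\trwp)\le 1/\sqrt{\kappa(G)}$, where $\kappa(G)$ is given by \eqref{eq:kappa}.
\end{theorem}

\noindent The contribution is the proof of the covering statement, Lemma~\ref{lem:cover}. Both arguments above must first establish how certain trees meet certain subgraphs, and only then count edges. We keep the count and drop the structural step. The count alone produces one edge that is already covered well enough. We delete that edge, apply induction, and take a convex combination of two distributions. The only facts needed about trees are that a tree on $s$ vertices has $s-1$ edges and that a forest extends to a maximal one.

The analytic part, Lemma~\ref{lem:sandwich}, is due to Cosson and Shah, with its convexity step from \citet{wjw}; we prove it again in condensed form. The ingredients of the induction are also familiar. Deleting an edge from a minimal counterexample is a usual opening for the Nash-Williams theorem, as in \citet{rs}, where the edge is then put back through exchanges between forests. Our mixing step is the usual reason why a slack constraint can be dropped from a convex program. We have not seen the covering statement proved by combining the two.

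As a complement, Theorem~\ref{thm:tight} shows that Theorem~\ref{thm:main} holds with equality and that $\alpha(G,\trw)=1/\kappa(G)$. This answers the question of tightness raised by Cosson and Shah. Their polynomial-time implementation of $\trwp$ is a separate result, which we neither use nor revisit.

\medskip
\noindent{\bf Outline of Paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} defines $\trwp$ and bounds its error by the smallest edge probability. Section~\ref{sec:kappa} contains the induction and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:tight} treats tightness and Section~\ref{sec:conc} concludes.

\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Random Spanning Trees}

By a \emph{spanning tree} of $G$ we mean an inclusion-maximal acyclic subset of $E$. This is the usual notion when $G$ is connected; in general it consists of one tree spanning each component. Let $\Tcal(G)$ be the set of spanning trees and $\Pcal(\Tcal(G))$ the simplex of distributions $\brho=(\rho^T)_{T\in\Tcal(G)}$. The edge probabilities of $\brho$ and their minimum are
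\[
\rho_e=\sum_{T\ni e}\rho^T,\qquad \lambda(\brho)=\min_{e\in E}\rho_e .
\]
The function $\lambda$ is continuous on a compact set, so it attains its maximum. The maximum is positive because each edge lies in some spanning tree.

\subsection{Tree-Reweighted (TRW) Estimate}

TRW itself is needed only in Section~\ref{sec:tight}. In the formulation of \citet{cs}, it returns
\begin{equation}\label{eq:trw}
U^{\trw}(\btheta)=\inf\sum_{T}\rho^T\Phi(\btheta^T),
\end{equation}
where the infimum is over $\brho\in\Pcal(\Tcal(G))$ and vectors $\btheta^T\in\Rp^E$, each vanishing outside $T$, such that $\sum_T\rho^T\btheta^T=\btheta$.

\section{Algorithm and Approximation Guarantee}\label{sec:alg}

\noindent{\bf The Estimator $\trwp$.}
Let $\brho\in\Pcal(\Tcal(G))$ have $\lambda(\brho)>0$. Restrict the weights to a tree $T$, without or with rescaling:
\[
\Pi^T(\btheta)=\big(\one(e\in T)\,\theta_e\big)_{e\in E},\qquad
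\Pi^T_{\brho}(\btheta)=\big(\one(e\in T)\,\theta_e/\rho_e\big)_{e\in E}.
\]
Averaging over trees gives
\[
L_{\brho}(\btheta)=\sum_T\rho^T\Phi\big(\Pi^T(\btheta)\big),\qquad
U_{\brho}(\btheta)=\sum_T\rho^T\Phi\big(\Pi^T_{\brho}(\btheta)\big).
\]
The method $\trwp$ fixes any maximizer $\brhos=\brhos(G)$ of $\lambda$ and returns $\sqrt{L_{\brhos}(\btheta)\,U_{\brhos}(\btheta)}$. Its error is controlled by the next lemma, which is proved in Appendix~\ref{app:sandwich}.

\begin{lemma}\label{lem:sandwich}
If $\lambda(\brho)>0$, then
$\;\lambda(\brho)\,U_{\brho}(\btheta)\le L_{\brho}(\btheta)\le\Phi(\btheta)\le U_{\brho}(\btheta)$.
\end{lemma}

\section{$\kappa(G)$: Characterization by Induction}\label{sec:kappa}

\subsection{Covering the Edges}

\begin{lemma}\label{lem:cover}
Let $k>0$, and let $G=(V,E)$ be a graph, possibly with no edges, such that $k\,|E(S)|\le|S|-1$ for all non-empty $S\subseteq V$. Then some $\brho\in\Pcal(\Tcal(G))$ has $\rho_e\ge k$ for all $e\in E$.
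\end{lemma}

\begin{proof}
We use induction on $|E|$; there is nothing to prove if $E=\emptyset$. Otherwise let $\brho$ maximize $\lambda=\min_e\rho_e$, and suppose that $\lambda<k$.

\smallskip
\noindent\emph{Average.} Let $S_1,\dots,S_c$ be the vertex sets of the components of $G$. Every spanning tree has $\sum_i(|S_i|-1)$ edges, so
\[
\sum_{e\in E}\rho_e=\sum_i(|S_i|-1)\ge k\sum_i|E(S_i)|=k\,|E| .
\]
Hence some edge $f$ has $\rho_f\ge k$.

\smallskip
\noindent\emph{Delete.} The graph $G-f$ satisfies the hypothesis, so it has a random spanning tree that contains each $e\ne f$ with probability at least $k$. Extend each outcome to a spanning tree of $G$. The resulting law $\bsigma\in\Pcal(\Tcal(G))$ has $\sigma_e\ge k$ for all $e\neq f$.

\smallskip
\noindent\emph{Mix.} Choose $t$ with $\lambda/k<t<1$ and let $\btau=t\brho+(1-t)\bsigma$. Then
\[
\tau_f\ge tk>\lambda,\qquad\text{and}\qquad \tau_e\ge t\lambda+(1-t)k>\lambda\quad\text{for all } e\ne f .
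\]
This contradicts the choice of $\brho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:kappa}, Lemma~\ref{lem:cover} applies with $k=\kappa=\kappa(G)$. Thus $\lambda(\brhos)\ge\kappa$ for every maximizer $\brhos$. Abbreviate $L=L_{\brhos}(\btheta)$, $U=U_{\brhos}(\btheta)$ and $\Phi=\Phi(\btheta)$. Lemma~\ref{lem:sandwich} gives $0\le\kappa U\le L\le\Phi\le U$, and therefore
\[
\kappa\,\Phi^2\;\le\;\kappa\,U^2\;\le\;LU\;\le\;L^2/\kappa\;\le\;\Phi^2/\kappa .
\]
Taking square roots, the output $\sqrt{LU}$ lies between $\sqrt{\kappa}\,\Phi$ and $\Phi/\sqrt{\kappa}$. \qed

\section{Tightness of the Approximation Ratios}\label{sec:tight}

The bound $\lambda(\brhos)\ge\kappa(G)$ has an immediate converse. An acyclic set has at most $|S|-1$ edges in $E(S)$, so $\lambda(\brho)\,|E(S)|\le\sum_{e\in E(S)}\rho_e\le|S|-1$ for every $\brho$ and every non-empty $S$. We thus recover the full identity used by Cosson and Shah,
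\begin{equation}\label{eq:minmax}
\max_{\brho\in\Pcal(\Tcal(G))}\ \min_{e\in E}\rho_e=\kappa(G).
\end{equation}
Two examples, given in Appendix~\ref{app:tight}, then determine both approximation ratios.

\begin{theorem}\label{thm:tight}
Every graph $G$ satisfies $\alpha(G,\trwp)=1/\sqrt{\kappa(G)}$ and $\alpha(G,\trw)=1/\kappa(G)$.
\end{theorem}

\noindent The first example shows, without using Lemma~\ref{lem:cover}, that $\alpha(G,\trwp)\ge1/\sqrt{\lambda(\brhos)}$. Hence Theorem~\ref{thm:main} in turn implies the covering statement, and no proof of the theorem can get by with a weaker combinatorial fact.

\section{Conclusions}\label{sec:conc}

The guarantee of Cosson and Shah follows from three elementary inequalities for $\Phi$ and an induction that removes one well-covered edge at a time. It is exact on every graph, as is its counterpart for TRW. Our example for TRW uses an alphabet of size $2^{|E|}$, and we leave open the exact ratio of TRW over a fixed alphabet.

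\appendix

\section{Proof of Lemma~\ref{lem:sandwich}}\label{app:sandwich}

Write $\lambda=\lambda(\brho)\in(0,1]$.

\medskip
\noindent\emph{Establishing $L_{\brho}\le\Phi$.}
The potentials are non-negative, so $\Phi$ is non-decreasing in each weight. Hence $\Phi(\Pi^T(\btheta))\le\Phi(\btheta)$ for every $T$. Average over $T$.

\medskip
\noindent\emph{Establishing $\Phi\le U_{\brho}$.}
The function $\Phi$ is convex, by H\"older's inequality applied to the sum in \eqref{eq:phi}. Since $\sum_T\rho^T\,\Pi^T_{\brho}(\btheta)=\btheta$, the claim follows.

\medskip
\noindent\emph{Establishing $\lambda U_{\brho}\le L_{\brho}$.}
Positive numbers satisfy $(\sum_i a_i)^\lambda\le\sum_i a_i^\lambda$: scale so that $\sum_i a_i=1$, and then $a_i\le a_i^\lambda$. Applying this to the sum in \eqref{eq:phi}, and then using monotonicity with $\lambda/\rho_e\le1$, we get
\[
\lambda\,\Phi\big(\Pi^T_{\brho}(\btheta)\big)\le\Phi\big(\lambda\,\Pi^T_{\brho}(\btheta)\big)\le\Phi\big(\Pi^T(\btheta)\big).
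\]
Average over $T$. \qed

\section{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

\noindent\emph{Case of $\trwp$.}
Let $f$ be an edge with $\rho^\star_f=\lambda(\brhos)$. Take $\Xcal=\{0,1\}$ and $\phi_e\equiv1$ for all $e$. Let $\theta_f=\beta>0$ and set all other weights to zero. Then
\[
\Phi(\btheta)=U_{\brhos}(\btheta)=N\log2+\beta,\qquad L_{\brhos}(\btheta)=N\log 2+\lambda(\brhos)\,\beta .
\]
Letting $\beta\to\infty$ gives $\alpha(G,\trwp)\ge1/\sqrt{\lambda(\brhos)}$. By \eqref{eq:minmax}, this matches Theorem~\ref{thm:main}.

\medskip
\noindent\emph{Case of $\trw$.}
The upper bound was noted by \citet{cs}. Convexity gives $\Phi\le U^{\trw}$. The choice $\brho=\brhos$, $\btheta^T=\Pi^T_{\brhos}(\btheta)$ is feasible in \eqref{eq:trw}, so Lemmas~\ref{lem:sandwich} and~\ref{lem:cover} give $U^{\trw}\le U_{\brhos}\le\Phi/\kappa(G)$.

For the lower bound we extend the standard frustrated cycle, cf.\ \citet{wjwmap}, to a model in which every cycle is frustrated. Let $\Xcal=\mathbb{F}_2^E$, with standard basis $(b_e)_{e\in E}$. For $e=(u,v)$ put
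\[
\phi_e(x_u,x_v)=\one(x_u+x_v=b_e),
\]
and call $e$ \emph{satisfied} by $\bx$ when this equals $1$. Let $S$ attain the minimum in \eqref{eq:kappa}, and set $\theta_e=\beta\,\one(e\in E(S))$.

No $\bx$ satisfies all edges of a cycle $C$, because adding their equations would give $0=\sum_{e\in C}b_e$. So each $\bx$ satisfies at most $|S|-1$ edges of $E(S)$, and
\[
\Phi(\btheta)\le N\log|\Xcal|+\beta\,(|S|-1).
\]
On the other hand, all edges of a spanning tree $T$ can be satisfied at once, by fixing one value in each component and propagating along $T$. Keeping only this term in \eqref{eq:phi} shows that $\Phi(\btheta^T)\ge\sum_e\theta^T_e$ whenever $\btheta^T$ vanishes outside $T$. Every feasible point of \eqref{eq:trw} therefore has
\[
\sum_T\rho^T\Phi(\btheta^T)\ge\sum_{e}\sum_T\rho^T\theta^T_e=\sum_e\theta_e=\beta\,|E(S)| .
\]
Thus $U^{\trw}(\btheta)\ge\beta\,|E(S)|$. Letting $\beta\to\infty$ gives $\alpha(G,\trw)\ge|E(S)|/(|S|-1)=1/\kappa(G)$. \qed

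\end{document}
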